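\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{clm}[prop]{Claim}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sk}{\mathcal{S}_k}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\mind}{\widehat{\operatorname{ind}}}
\newcommand{\im}{\operatorname{im}}
\numberwithin{equation}{section}

\title[Closed magnetic geodesics below the critical value]{Infinitely many closed magnetic geodesics below the Ma\~n\'e critical value in any dimension}
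\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider exact magnetic flows, in any dimension, on closed manifolds and on non-compact manifolds with expanding ends. For almost every energy below the Ma\~n\'e critical value of the universal cover, we prove that one homologically visible closed orbit forces infinitely many, provided that it has negative action, or has small mean index, or is non-trivial in a finite quotient of the fundamental group. The other orbits may be arbitrarily degenerate.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is about the number of periodic orbits of an exact magnetic flow on a subcritical energy level. Let $(M,g)$ be a complete connected Riemannian manifold of dimension $n\geq2$, and let $\theta$ be a smooth $1$-form on $M$. The \emph{magnetic geodesics} are the Euler--Lagrange curves of
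\[
L(x,v)=\tfrac12|v|^2+\theta_x(v),
\]
and the energy $\frac12|v|^2$ is constant along them. The closed ones of energy $k>0$ are the critical points of the action
\[
\Sk(\ga)=\int_0^T\big(L(\ga,\dot\ga)+k\big)\,dt
\]
among closed curves of all periods $T$. A closed orbit is \emph{prime} if it is not a proper iterate. The behaviour of $\Sk$ changes at the \emph{Ma\~n\'e critical value of the universal cover},
\[
c_u(L)=\inf\{k\mid \Sk(\ga)\geq0\ \text{for every contractible closed curve }\ga\},
\]
which is positive as soon as $d\theta\not\equiv0$.

If $M$ is closed and $k>c_u(L)$, then $\Sk$ is bounded below on each free homotopy class, and its Morse theory is like that of a Finsler metric \cite{CIPP,Co}. In the same range of energies, Gong \cite{Go} found infinitely many non-contractible closed orbits on a class of non-compact manifolds. He left open the energies below $c_u(L)$.

There $\Sk$ is unbounded below on every homotopy class, and the periods of a Palais--Smale sequence may diverge. On a closed manifold, Contreras \cite{Co} obtained one closed orbit for almost every $k<c_u(L)$. Assenza, Benedetti and Macarini \cite{ABM} recently obtained one for every small $k$. On closed \emph{surfaces}, Abbondandolo, Macarini, Mazzucchelli and Paternain \cite{AMMP} obtained infinitely many for almost every $k<c_u(L)$; see also \cite{AMP,AM}. Their proof starts from a closed orbit all of whose iterates are local minimizers, and it does not apply to orbits with positive mean index. In dimension three and higher we know of no general multiplicity theorem below $c_u(L)$.

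\subsection{Main results}
Throughout the paper we make the following assumption.
\begin{itemize}
\item[(E)] Either $M$ is closed, or $\theta$ is supported in the interior of a compact domain $M_0$, outside of which $M$ is $[0,\infty)\times\partial M_0$ with a metric $dr^2+g_r$, where $g_r$ is non-decreasing in $r$.
\end{itemize}
This allows Euclidean, conical, cylindrical and funnel ends.

A closed magnetic geodesic $\ga$ is \emph{homologically visible} if its critical circle is isolated and has a non-zero critical group over $\Q$; see Section~\ref{subsec:cr}. Isolated local minimizers are visible, and so are non-degenerate prime orbits. More generally, an isolated prime orbit is visible if its Poincar\'e map has non-zero fixed point index (Lemma~\ref{lem:index}). We write $\mind(\ga)\geq0$ for the mean Morse index.

\begin{thm}\label{thm:main}
There are a set $\G\subset(0,c_u(L))$ of full measure and constants $C(k)>0$ with the following property. Let $k\in\G$, and let $\ga$ be a homologically visible closed magnetic geodesic of energy $k$. Then $\Sk(\ga)\neq0$. Suppose that one of the following holds:
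\begin{itemize}
\item[\rm(A)] the class of $\ga$ is non-trivial in some finite quotient of $\pi_1(M)$;
\item[\rm(B)] $\Sk(\ga)<0$;
\item[\rm(C)] $\mind(\ga)<2\,\Sk(\ga)/C(k)$.
\end{itemize}
Then there are infinitely many prime closed magnetic geodesics of energy $k$. They can be chosen so that their actions have the sign of $\Sk(\ga)$, and their classes in $H_1(M;\R)$ are positive multiples of the class of $\ga$.
\end{thm}

\begin{rmk}
Condition (A) holds if $\ga$ is non-zero in $H_1(M;\Z)$. It holds for every non-contractible $\ga$ if $\pi_1(M)$ is residually finite, so classes of finite order are allowed. An orbit of mean index zero satisfies (B) or (C). The restriction $k<c_u(L)$ is needed. Indeed, Katok's metrics \cite{Ka} on $\R P^n$ are supercritical exact magnetic levels with finitely many prime orbits, which are non-degenerate and non-contractible.
\end{rmk}

Theorem~\ref{thm:main} is a fixed-energy form of the Hofer--Zehnder principle that an orbit which is not homologically necessary forces infinitely many. For Hamiltonian diffeomorphisms, see \cite{Gu,GG,Sh}. In the next theorem we verify its hypothesis from conditions that do not refer to the magnetic flow.

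\begin{thm}\label{thm:appl}
There are infinitely many prime closed magnetic geodesics of energy $k$ in each of the following cases.
\begin{itemize}
\item[\rm(i)] $n=3$, the metric is arbitrary, and $d\theta$ has a non-degenerate closed field line $\Gamma$ such that $\int_\Gamma\theta\neq0$ or $\Gamma$ satisfies {\rm(A)}. Here $k$ is almost any sufficiently small energy.
\item[\rm(ii)] $M$ is closed and $\theta=-g(X,\cdot)$, where $X$ is a unit vector field whose orbits are geodesics and which has a non-degenerate prime closed orbit. Here $k$ is almost any energy in $(0,c_u(L))$.
\item[\rm(iii)] $n=2$. Here $k$ is almost any energy in $(0,c_u(L))$.
\end{itemize}
\end{thm}

In (i), a closed field line is a closed leaf of $\ker d\theta$ along which $d\theta\neq0$. It is non-degenerate if $1$ is not an eigenvalue of its linearized return map. The hypothesis of (i) is open in $\theta$. By Taubes' theorem \cite{Tau}, it holds for every non-degenerate contact form $\theta$ on a closed three-manifold. Case (ii) includes contact metric manifolds of any dimension with one non-degenerate closed Reeb orbit, even when the Reeb flow has only finitely many. The fact that Reeb orbits are then magnetic geodesics at all energies is used in \cite{DMS}. Case (iii) extends \cite{AMMP} to non-compact surfaces.

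The proof of Theorem~\ref{thm:main} has three steps. First, we show that for almost every $k$ the homology of the sublevel sets of $\Sk$ changes exactly as it would under the Palais--Smale condition (Theorem~\ref{thm:morse}). For this we apply Struwe's monotonicity argument \cite{St,Co} to all relative homology classes at once. Second, if there are finitely many prime orbits, then the total dimension of the homology of the loop space relative to $\{\Sk<t\}$ is bounded for large $|t|$. The Smith inequality spreads its maximum over arbitrarily long intervals of $t$. Third, on these intervals the Smith inequality is an equality, which has two consequences. The homology lives in homotopy classes that are high powers, and this excludes (A). Each class that dies is replaced by a class of degree higher by two, and this excludes (B) and (C).

The second step follows \c{C}ineli, Ginzburg and G\"urel \cite{CGG1,CGG2}, who study star-shaped hypersurfaces, building on Shelukhin's use of the Smith inequality \cite{Sh}. The result of \cite{CGG2} on non-degenerate Reeb flows with an orbit of negative mean index is the closest analogue of case (B). The equality case of a doubling inequality is also exploited, for Riemannian spheres, in \cite{OAI}.

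We do not prove that an orbit as in Theorem~\ref{thm:main} always exists when $n\geq3$. So we do not settle whether \emph{every} exact magnetic flow has infinitely many closed orbits on almost every subcritical level. Theorem~\ref{thm:main} reduces this question to levels whose visible orbits all have positive action and positive mean index, and are trivial in every finite quotient of $\pi_1(M)$. We also obtain no information on the exceptional null set of energies.

\section{Preliminaries}

\subsection{The functional setting}
Let $\T=\R/\Z$ and $\M=W^{1,2}(\T,M)\times(0,\infty)$. We identify $(x,T)\in\M$ with the $T$-periodic curve $\ga(t)=x(t/T)$. Then
\[
\Sk(x,T)=\frac{E(x)}{2T}+\int_x\theta+kT,\qquad E(x)=\int_0^1|\dot x|^2dt,
\]
is a smooth function on $\M$. At a critical point its Hessian is Fredholm and has finite Morse index, denoted by $\ind$. We give $\M$ the complete metric
\[
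\|(\xi,a)\|^2=\int_0^1\big(|\xi|^2+|\nabla_t\xi|^2\big)dt+\frac{a^2}{T^2}.
\]
The component of a free homotopy class $\alpha$ is $\M_\alpha$. When $k$ is fixed and $X\subset\M$, we write
\[
X^t=X\cap\{\Sk<t\}.
\]

The group $\T$ acts continuously on $\M$ by time shifts, which are isometries and preserve $\Sk$. On the homology of an invariant pair, the action defines an operator $\Delta$ of degree one: $\Delta\xi$ is the image of $[\T]\times\xi$. It commutes, up to sign, with the maps in the exact sequence of an invariant triple.

The $m$-th iterate of $\ga=(x,T)$ is $\ga^m=(x(m\,\cdot),mT)$. Iteration is a homeomorphism from $\M$ onto the fixed set of $\Z_m\subset\T$. We have $\Sk(\ga^m)=m\Sk(\ga)$, and $\ga^m$ is critical if and only if $\ga$ is.

If $M$ is non-compact, choose a smooth $\phi:[0,\infty)\to[0,1]$ with $\phi(r)=r$ near $0$ and $0\leq\phi'\leq1$. Extend the maps $(r,y)\mapsto((1-\tau)r+\tau\phi(r),y)$ by the identity on $M_0$. By (E), they do not increase lengths and they preserve $\theta$. So they induce a homotopy
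\begin{equation}\label{e:pi}
\pi_\tau:\M\to\M,\qquad \tau\in[0,1],\qquad\pi_0=\mathrm{id},
\end{equation}
which preserves periods and does not increase the action at any energy. It fixes all loops in $M_0$, and $\pi_1$ moves all loops into a fixed compact subset of $M$. Note that $M_0$ may be enlarged to contain any given compact set. If $M$ is closed we put $\pi_\tau=\mathrm{id}$.

\subsection{Attaching loops of negative action}
The next lemma defines the constant $C(k)$. Its proof uses Bangert's idea \cite{Ba} of creating the copies of a loop one at a time.

\begin{lem}\label{lem:depth}
For $0<k<c_u(L)$ there is $C=C(k)>0$ such that
\[
H_*(\M,\M^t)\to H_*(\M,\M^{t+C})
\]
is zero for all $t\in\R$ and all coefficients.
\end{lem}

\begin{proof}
It suffices to construct a homotopy $h_\tau:\M\to\M$ with
\begin{equation}\label{e:h}
h_0=\mathrm{id},\qquad \Sk\circ h_\tau\leq\Sk+C,\qquad \Sk\circ h_1\leq\Sk-1.
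\end{equation}
Indeed, by repeating it we push any relative cycle into $\M^t$, while its boundary stays in $\M^{t+C}$. After applying \eqref{e:pi}, we need only treat loops in a compact set $Q\subset M$.

Choose a contractible loop $\ga_0$, based at a point $q_0$, with $\Sk(\ga_0)=-\delta<0$. Cover $Q$ by small balls $U_1,\dots,U_l$. For $q\in \overline U_i$, choose a path from $q$ to $q_0$ that depends smoothly on $q$. We define loops $\omega_i(q,\lambda)$ based at $q$, for $\lambda\geq0$, as follows.
\begin{itemize}
\item For $\lambda\in[0,1]$, the loop is constant and has duration $\lambda$.
\item For $\lambda\in[1,2]$, it is deformed into the chosen path followed by its reverse.
\item For $\lambda\in[j,j+1]$, $j\geq2$, we insert at $q_0$ a constant loop whose duration grows from $0$ to the period of $\ga_0$. We then deform the inserted loop into $\ga_0$ by a fixed based homotopy.
\end{itemize}
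Each completed insertion lowers the action by $\delta$. Hence $\Sk(\omega_i(q,\lambda))\leq C_0-\delta\lambda$ for a constant $C_0>0$.

Let $\{\chi_i\}$ be a partition of unity on $Q$ subordinate to $\{U_i\}$, and put $\lambda_0=(lC_0+1)/\delta$. At the base point $q=\ga(0)$ of a loop $\ga$, attach the loops $\omega_i(q,\tau\lambda_0\chi_i(q))$ for $i=1,\dots,l$, omitting those of duration zero. The result depends continuously on $(\tau,\ga)$, because the attached loops are constant when their duration is small. The action changes by at most $lC_0-\delta\tau\lambda_0$. This gives \eqref{e:h} with $C=lC_0$.
\end{proof}

\section{The Palais--Smale condition}

\begin{lem}\label{lem:PS}
Suppose that $\Sk(x_j,T_j)\to c\neq0$ and $\|d\Sk(x_j,T_j)\|\to0$. If the periods $T_j$ are bounded and the points $x_j(0)$ stay in a compact set, then a subsequence converges in $\M$.
\end{lem}

\begin{proof}
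By our choice of metric, $kT_j-E(x_j)/(2T_j)\to0$. If $T_j\to0$ along a subsequence, then $E(x_j)/T_j\to0$, and so $c=0$. Hence the periods stay in a compact subset of $(0,\infty)$. It follows that $E(x_j)$ is bounded and that the loops stay in a compact subset of $M$. For such Palais--Smale sequences, strong convergence of a subsequence is standard; see \cite{Co} or \cite[Section~3]{Go}.
\end{proof}

Let $\eta_t$ be the flow of $-\nabla\Sk/\sqrt{1+\|\nabla\Sk\|^2}$. It is complete and has speed at most one.

\begin{lem}\label{lem:deform}
Let $\U$ be a union of components of $\M$, let $c\neq0$ and $\Lambda>0$, and let $Q\subset M$ be compact. Let $W$ be an open set that contains all critical points in $\U$ of action $c$. Then, for small $\eps>0$, the map $\eta_1$ sends every $(x,T)\in\U$ with $x(\T)\subset Q$ and
\begin{equation}\label{e:struwe}
\Sk(x,T)+\eps T<c+\Lambda\eps
\end{equation}
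into $\U^c\cup W$.
\end{lem}

\begin{proof}
Otherwise there are $\eps_j\to0$ and corresponding loops $\ga_j$ with $\Sk(\eta_1\ga_j)\geq c$ and $\eta_1\ga_j\notin W$. Since $\Sk(\ga_j)\geq c$, the period of $\ga_j$ is less than $\Lambda$. Along $\eta_{[0,1]}\ga_j$ the action drops by at most $\Lambda\eps_j$. So these flow lines have length tending to zero, and they contain points at which $\|d\Sk\|\to0$. By Lemma~\ref{lem:PS}, a subsequence of $\eta_1\ga_j$ converges to a critical point in $\U$ of action $c$. This point lies in $W$, a contradiction.
\end{proof}

We now choose the set $\G$. Fix a countable base $\mathcal B$ for the topology of $\M$ that contains $\emptyset$ and is closed under finite unions.

\begin{lem}\label{lem:good}
There is a set $\G\subset(0,c_u(L))$ of full measure such that the following holds for $k\in\G$.
\begin{itemize}
\item[\rm(i)] No critical point of $\Sk$ has action zero.
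\item[\rm(ii)] Let $a<b$ be rational, and let $N\in\mathcal B$ be contained in $\M^b$. Let $z$ be an integral singular chain in $\M^b$ with $\partial z$ in $\M^a\cup N$, and put
\[
c(z)=\inf\{t\in[a,b]\mid [z]=0\ \text{in }H_*(\M^b,\M^t\cup N)\}.
\]
Then there is $\Lambda>0$ such that, for all small $\eps>0$, the chain $z$ differs by a boundary in $\M^b$ from a chain whose points outside $N$ satisfy \eqref{e:struwe} with $c=c(z)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Write $\Sk=T(k-\mathcal R)$, where $\mathcal R=-\mathcal S_0/T$. A critical point of $\Sk$ of action zero is a critical point of $\mathcal R$ with value $k$, and the Hessian of $\mathcal R$ there is Fredholm. By the Lyapunov--Schmidt reduction, the critical values of $\mathcal R$ near such a point are those of a $C^\infty$ function of finitely many variables. By Sard's theorem they form a null set. Countably many such neighbourhoods cover the points in question.

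(ii) Consider rational numbers $k'$ and $a<b$, a set $N\in\mathcal B$, and an integral class
\[
\xi\in H_*\big(\{\mathcal S_{k'}<b\}\cup N,\ \{\mathcal S_{k'}<a\}\cup N\big).
\]
There are countably many such data, since open subsets of $\M$ have countable homology. For $\kappa\leq k'$, let $c_\xi(\kappa)$ be the infimum of those $t\in[a,b]$ for which $\xi$ maps to zero in
\[
H_*\big(\{\mathcal S_\kappa<b\}\cup N,\ \{\mathcal S_\kappa<t\}\cup N\big).
\]
The function $c_\xi$ is non-decreasing, so it is differentiable almost everywhere. Let $\G$ consist of the energies that satisfy (i) and at which every $c_\xi$ with $k'>k$ is differentiable.

Let $k\in\G$, and let $z$ be as in (ii). Its support is compact. Hence $c(z)<b$, and $z$ defines a class $\xi$ as above for some rational $k'>k$, with $c_\xi(k)=c(z)$. Choose $\Lambda>c_\xi'(k)$. For small $\eps$ we have $c_\xi(k+\eps)<c(z)+\Lambda\eps<b$. So $z$ differs by a boundary in $\{\mathcal S_{k+\eps}<b\}\cup N\subset\M^b$ from a chain in $\{\mathcal S_{k+\eps}<c(z)+\Lambda\eps\}\cup N$. Since $\mathcal S_{k+\eps}=\Sk+\eps T$, this is the assertion.
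\end{proof}

\section{Morse theory}

\subsection{Critical groups}\label{subsec:cr}
Let $\T\cdot\ga$ be an isolated critical circle of action $c$, and suppose that $\ga$ is the $m$-th iterate of a prime orbit. Its critical group is
\[
C_*(\ga)=H_*(\M^c\cup\T\cdot\ga,\ \M^c).
\]
We recall the local theory of Gromoll and Meyer \cite{GM1,GM2}; see also \cite[Chapter~I]{Ch}. The circle has an invariant neighbourhood $\T\times_{\Z_m}D$, where the slice $D$ is a ball in the normal space. The Hessian splits this space as $E^+\oplus E^-\oplus E^0$, where $E^-$ and $E^0$ are finite-dimensional. In suitable $\Z_m$-equivariant coordinates on $D$,
\begin{equation}\label{e:split}
\Sk=c+|v_+|^2-|v_-|^2+h(v_0),
\end{equation}
where $h$ is smooth and has an isolated critical point at $0$, with $h(0)=0$. The gradient flow on $D$ yields arbitrarily small invariant open neighbourhoods $W$ of $\T\cdot\ga$ such that
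\begin{equation}\label{e:W}
W^c\cup\T\cdot\ga\hookrightarrow W\quad\text{is an equivariant homotopy equivalence.}
\end{equation}
We may also first contract $E^+$ and then choose such a neighbourhood $V$ of $0$ in $E^-\oplus E^0$. By excision, the pair that defines $C_*(\ga)$ can then be replaced by the pair of finite-dimensional manifolds
\begin{equation}\label{e:model}
\T\times_{\Z_m}(V,V^c).
\end{equation}
This replacement is valid for ordinary homology, for $\Z_p$-equivariant homology, and on $\Z_p$-fixed sets. The group $C_*(\ga;\Z)$ is finitely generated. In particular, a visible orbit has $C_*(\ga;\F_p)\neq0$ for every prime $p$.

The following fact is of a classical kind. We include a proof in Appendix~\ref{app}.

\begin{lem}\label{lem:index}
A prime closed magnetic geodesic is homologically visible if it gives an isolated fixed point of non-zero index of its Poincar\'e map on the energy level.
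\end{lem}

\subsection{A Morse theorem for almost every energy}

\begin{thm}\label{thm:morse}
Let $k\in\G$, and let $\U$ be a union of components of $\M$. Let $c<b$ with $0\notin[c,b)$. Assume that $\Sk|_\U$ has no critical value in $(c,b)$, and that its critical set $K$ at level $c$ is a finite, possibly empty, union of circles. Then
\[
H_*(\U^b,\U^c\cup K;\Z)=0.
\]
Consequently $H_*(\U^b,\U^c)\cong\bigoplus_{\T\cdot\ga\subset K}C_*(\ga)$ for all coefficients, compatibly with $\Delta$.
\end{thm}

\begin{proof}
Let $z$ be a chain in $\U^b$ with $\partial z$ in $\U^c\cup K$. Choose a rational $b'\in(c,b)$ such that $z$ lies in $\U^{b'}$.

\textbf{Step 1.} Suppose that $K=\emptyset$. Choose a rational $a<c$ such that $\partial z$ lies in $\U^a$. Form the number $c(z)<b'$ of Lemma~\ref{lem:good}, with the data $a$, $b'$ and $N=\emptyset$. It is enough to show that $c(z)<c$.

If not, then $c(z)$ is a non-zero regular value of $\Sk|_\U$. Take the chain given by Lemma~\ref{lem:good} for a small $\eps$, and discard its part outside $\U$. Deform it by $\pi_\tau$ and then by $\eta_t$, $0\leq t\leq1$. The boundary stays in $\U^a$. By Lemma~\ref{lem:deform} with $W=\emptyset$, the final chain lies in $\U^{c(z)}$. By compactness it lies in $\U^t$ for some $t\in(a,c(z))$. This contradicts the definition of $c(z)$.

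\textbf{Step 2.} In general, let $W\subset\U^{b'}$ be a union of disjoint small neighbourhoods of the circles of $K$, chosen as in \eqref{e:W}. By excision,
\begin{equation}\label{e:exc}
H_*(\U^{b'},\U^c\cup K)\cong H_*(\U^{b'},\U^c\cup W).
\end{equation}
Since $K$ is compact and fixed by the flow, there is $N\in\mathcal B$ with $K\subset N$ and $\eta_{[0,1]}(N)\subset W$. Enlarge $M_0$ so that $\pi_\tau$ fixes $N$. Choose a rational $a<c$ such that $\partial z$ lies in $\U^a\cup N$, and form $c(z)$ with these data.

By Step 1, $H_*(\U^{b'},\U^t)=0$ for all $t\in(c,b')$. Hence $c(z)\leq c$. So Lemma~\ref{lem:good} replaces $z$ by a chain in $\U$ whose points outside $N$ satisfy \eqref{e:struwe}. Deform this chain as in Step 1. Its boundary stays in $\U^a\cup W$, and its points in $N$ stay in $W$. By Lemma~\ref{lem:deform}, the other points end in $\U^c\cup W$. Thus $z$ vanishes in the group \eqref{e:exc}.
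\end{proof}

\subsection{The Smith inequality}
Let $p$ be a prime. From now on homology has coefficients in $\F_p$, and $\dim$ denotes the total dimension. The sublevel sets of $\Sk$ have no evident finite-dimensional model, so the next statement needs a proof.

\begin{prop}\label{prop:smith}
Let $k\in\G$ and $a<b$, with $0\notin[a,b]$. Suppose that $\M_\beta$ contains only finitely many critical circles with action in $[pa,pb)$. Then
\begin{equation}\label{e:smith}
\sum_{\alpha^p=\beta}\dim H_*(\M_\alpha^b,\M_\alpha^a)\leq\dim H_*(\M_\beta^{pb},\M_\beta^{pa})<\infty.
\end{equation}
If equality holds, then $\Delta=0$ on $H_*(\M_\beta^{pb},\M_\beta^{pa})$.
\end{prop}

\begin{proof}
Put $G=\Z_p$ and $(X,Y)=(\M_\beta^{pb},\M_\beta^{pa})$. Iteration identifies the fixed pair $(X^G,Y^G)$ with the union of the pairs on the left of \eqref{e:smith}. Both sides of \eqref{e:smith} are finite by Theorem~\ref{thm:morse}. We claim that the map of Borel homology groups
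\begin{equation}\label{e:loc}
H^G_j(X^G,Y^G)\to H^G_j(X,Y)
\end{equation}
is an isomorphism for large $j$.

Let $pa=c_0<\dots<c_l=pb$ include all critical values of $\Sk|_{\M_\beta}$ in $[pa,pb)$, and let $K_i\subset\M_\beta$ be the critical set at level $c_i$. By the five lemma, it suffices to prove the claim for the pairs
\[
(\M_\beta^{c_i}\cup K_i,\ \M_\beta^{c_i})\qquad\text{and}\qquad(\M_\beta^{c_{i+1}},\ \M_\beta^{c_i}\cup K_i),\qquad 0\leq i<l.
\]
For the first pair, it follows from \eqref{e:model} and the localization theorem for finite-dimensional $G$-manifolds \cite[Chapter~VII]{Br}. The second pair has zero homology by Theorem~\ref{thm:morse}. So does its fixed pair, by the same theorem applied to $[c_i/p,c_{i+1}/p)$. Hence both have zero Borel homology. This proves the claim.

For large $j$, the left side of \eqref{e:loc} has dimension $\dim H_*(X^G,Y^G)$. Since $\T$ is connected, $G$ acts trivially on $H^*(X,Y)$. So the Serre spectral sequence of the Borel construction has
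\[
E_2=H^*(BG)\otimes H^*(X,Y).
\]
In each large total degree, $E_2$ has dimension $\dim H_*(X,Y)$. This gives \eqref{e:smith}.

Suppose that equality holds. The term $E_2$ is free over the polynomial ring on the generator of $H^2(BG)$, and the differentials are linear over this ring. So a first non-zero differential would be non-zero in arbitrarily large degrees, contradicting equality. Thus the spectral sequence degenerates, and the natural map $i_*:H_*(X,Y)\to H_*^G(X,Y)$ is injective.

Form the Borel construction as $(E\T\times X)/G$, with $i(x)=[e,x]$. Since $E\T$ is contractible, the map $(t,x)\mapsto[e,t\cdot x]$ is homotopic, as a map of pairs, to $(t,x)\mapsto[t\cdot e,t\cdot x]$. The latter factors through $(\T/G)\times(X,Y)$, and $\T\to\T/G$ has degree $p$. Therefore $i_*\Delta=0$, and so $\Delta=0$.
\end{proof}

\section{The Morse index and critical groups of iterates}

The mean index is $\mind(\ga)=\lim_{m\to\infty}\ind(\ga^m)/m$. Let $\mathsf P$ be the linearized Poincar\'e map of $\ga$ on its energy level. We use two known facts; see \cite{Bo}, \cite[Proposition~A.3]{AMP} and \cite[Section~5]{Go}. First, $\ind(\ga^m)-m\,\mind(\ga)$ is bounded in $m$. Second, the space $E^0$ of $\ga^m$ has the same dimension as $\ker(\mathsf P^m-I)$.

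\begin{lem}\label{lem:iter}
Let $\zeta$ be a prime closed magnetic geodesic whose iterates are all isolated. There are an integer $q\geq1$ and a constant $B$ such that, for every prime $p$:
\begin{itemize}
\item[\rm(i)] up to a shift of degree, $C_*(\zeta^m)$ depends only on $m$ modulo $q$;
\item[\rm(ii)] $C_j(\zeta^m)\neq0$ implies $|j-m\,\mind(\zeta)|\leq B$;
\item[\rm(iii)] if $p\nmid m$, then $\ker\Delta=\im\Delta$ on $C_*(\zeta^m)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) This is the argument of \cite{GM2}. Let $q$ be an even common multiple of the orders of the roots of unity in the spectrum of the linearized Poincar\'e map of $\zeta$. Put $e=\gcd(m,q)$. Then $\zeta^e$ and $\zeta^m$ have the same nullity.

Let $\sigma$ be the shift by one period of $\zeta$, acting on the slice of $\zeta^m$. The fixed set of $\sigma^e$ is the iterate of a slice of $\zeta^e$. As the nullities agree, $\sigma^e$ acts trivially on $E^0$. By \eqref{e:split}, the local pair of $\zeta^m$ is therefore the Thom pair of a vector bundle over the local pair of $\zeta^e$. Its fibre is the complement in $E^-$ of the fixed space of $\sigma^e$, and its monodromy is $\sigma$. The eigenvalue $-1$ of $\sigma$ can occur only if $m$ is even. In that case $e$ is even, and its eigenvectors are fixed by $\sigma^e$. So the bundle is orientable, and $C_*(\zeta^m)$ is a shift of $C_*(\zeta^e)$.

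(ii) By \eqref{e:split} and \eqref{e:model}, $C_j(\zeta^m)$ vanishes unless $0\leq j-\ind(\zeta^m)\leq2n-1$.

(iii) The pair \eqref{e:model} is covered $m$ times, $\T$-equivariantly, by $\T\times(V,V^c)$. If $p\nmid m$, the transfer gives
\[
C_*(\zeta^m)\cong H_*(\T)\otimes H_*(V,V^c)_{\Z_m},
\]
where the subscript denotes coinvariants. Here $\Delta$ sends $[\mathrm{pt}]\otimes\xi$ to $[\T]\otimes\xi$, and $[\T]\otimes\xi$ to zero.
\end{proof}

\section{Proof of the main theorems}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $\G$ be given by Lemma~\ref{lem:good}, and $C=C(k)$ by Lemma~\ref{lem:depth}. Then $A:=\Sk(\ga)\neq0$. Let $\U$ consist of the loops whose real homology class is a positive multiple of the class of $\ga$, which may be zero. A loop lies in $\U$ if and only if any given iterate of it does. We argue by contradiction and assume:
\begin{itemize}
\item[(H)] $\U$ contains only finitely many prime closed magnetic geodesics $\zeta_1,\dots,\zeta_r$ of energy $k$ whose action has the sign of $A$.
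\end{itemize}
Write $A_i=\Sk(\zeta_i)$. \emph{All levels considered below have the sign of $A$ and absolute value greater than $C$.} At these levels the critical circles in $\U$ are the iterates of the $\zeta_i$. They are isolated, and a bounded interval of levels contains finitely many of them. Choose $q$ and $B$ so that Lemma~\ref{lem:iter} holds for all $\zeta_i$. Then, for every prime $p$,
\begin{equation}\label{e:visible}
C_*(\ga^m;\F_p)\neq0\qquad\text{whenever } m\equiv1\pmod q.
\end{equation}

For a prime $p$, put
\[
P_*(t)=H_*(\U,\U^t;\F_p),\qquad d(t)=\dim P_*(t).
\]
The space $P_*(t)$ is the direct sum of the spaces $P_*^\beta(t)=H_*(\M_\beta,\M_\beta^t)$ over the components $\M_\beta\subset\U$. For $a<b$ we have the exact sequence
\begin{equation}\label{e:les}
\cdots\to P_{j+1}(b)\xrightarrow{\ \partial\ }H_j(\U^b,\U^a)\to P_j(a)\to P_j(b)\to\cdots,
\end{equation}
which also splits over the components. By Lemma~\ref{lem:depth}, its last map is zero when $b\geq a+C$. Therefore
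\begin{equation}\label{e:dim}
\dim H_*(\U^b,\U^a)=d(a)+d(b)\qquad\text{if } b\geq a+C.
\end{equation}

\begin{clm}\label{clm:long}
For every prime $p$ there is a compact interval $I$ of levels, of positive length, such that for all $\nu\geq1$ and $t\in p^\nu I$:
\begin{itemize}
\item[\rm(i)] $\Delta=0$ on $P_*(t)$;
\item[\rm(ii)] $P^\beta_*(t)=0$ unless $\beta=\alpha^{p^\nu}$ for some free homotopy class $\alpha$.
\end{itemize}
\end{clm}

\begin{proof}
The number of critical circles in $\U$ with action in $[t,t+C)$ is bounded independently of $t$. Their critical groups have bounded dimension by Lemma~\ref{lem:iter}(i). By Theorem~\ref{thm:morse} and \eqref{e:dim}, the function $d$ is bounded. By Theorem~\ref{thm:morse} it is also constant on each interval $(c,c']$ between consecutive critical values.

Let $D=\limsup_{|t|\to\infty}d(t)$. Since $d$ takes integer values, we have $d\leq D$ on a half-line of levels, and $d=D$ at arbitrarily distant points of it. In this half-line choose a compact interval $I$ of positive length and a level $b>\max I+C$ such that $d=D$ on $I\cup\{b\}$.

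Let $t\in I$. Summing \eqref{e:smith} over the components of $\U$ and using \eqref{e:dim}, we obtain
\[
2D=d(t)+d(b)\leq d(pt)+d(pb)\leq\dots\leq d(p^\nu t)+d(p^\nu b)\leq2D.
\]
Hence \eqref{e:smith} is an equality at every step and for every $\beta$. By Proposition~\ref{prop:smith}, $\Delta$ vanishes on $H_*(\U^{p^\nu b},\U^{p^\nu t})$. By induction on $\nu$, this group is supported in the classes that are $p^\nu$-th powers. Finally, by \eqref{e:les} it maps onto $P_*(p^\nu t)$.
\end{proof}

\noindent\textbf{Case (A).} Let the class of $\ga$ have order $o>1$ in a finite quotient $F$ of $\pi_1(M)$, and let $p$ be a prime divisor of $o$. Take $\nu$ so large that $p^\nu>|F|$ and that $p^\nu I$ is longer than $qo|A|$. Then every $p^\nu$-th power in $F$ has order prime to $p$. Moreover, the interior of $p^\nu I$ contains a level $c=mA$ with $m\equiv1\pmod{qo}$.

The class $\beta$ of $\ga^m$ has order $o$ in $F$, so it is not a $p^\nu$-th power. By Claim~\ref{clm:long}(ii), $P_*^\beta$ vanishes on $p^\nu I$. By \eqref{e:les}, $H_*(\M_\beta^{c+\eps},\M_\beta^c)=0$ for small $\eps>0$. But this group contains $C_*(\ga^m)$ by Theorem~\ref{thm:morse}. This contradicts \eqref{e:visible}.

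\medskip
\noindent\textbf{Cases (B) and (C).} Put
\[
\rho=\mind(\ga)/A,\qquad \rho_+=\max\{\rho,0\},\qquad \rho_i=\mind(\zeta_i)/A_i.
\]
In both cases $\rho_+C<2$. Choose an integer $N$ with
\begin{equation}\label{e:N}
N(2-\rho_+C)>2B,
\end{equation}
and put $\ell=q|A|+NC+1$. Then choose a prime $p$ with $p\min_i|A_i|>(r+1)\ell$.

An interval of length $(r+1)\ell$ contains at most one multiple of each $pA_i$. So for every large $\nu$, the interval $p^\nu I$ contains an open interval $J$ of length $\ell$ that contains no such multiple. All critical circles in $\U$ with action in $J$ have multiplicity prime to $p$.

For a critical value $c\in J$ and a small $\eps>0$, write
\[
H_*(c)=H_*(\U^{c+\eps},\U^c),\qquad \iota_c:P_*(c)\to P_*(c+\eps).
\]

\begin{clm}\label{clm:move}
For every $j$,
\[
(\ker\iota_c)_j\cong\big(H_*(c)/\im\Delta\big)_j\cong(\operatorname{coker}\iota_c)_{j+2}.
\]
\end{clm}

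\begin{proof}
By Theorem~\ref{thm:morse} and Lemma~\ref{lem:iter}(iii), $\ker\Delta=\im\Delta$ on $H_*(c)$. Consider \eqref{e:les} with $a=c$ and $b=c+\eps$. Since $\Delta=0$ on $P_*(c)$, the space $\im\Delta$ maps to zero in $P_*(c)$, so it lies in $\im\partial$. Since $\Delta=0$ on $P_*(c+\eps)$, the space $\im\partial$ lies in $\ker\Delta$. Thus
\[
\im\partial=\im\Delta=\ker\Delta.
\]
Exactness now gives $\ker\iota_c\cong H_*(c)/\im\Delta$ and $(\operatorname{coker}\iota_c)_{j+2}\cong(\im\Delta)_{j+1}$. Finally, $\Delta$ is an isomorphism of degree one from $H_*(c)/\ker\Delta$ to $\im\Delta$.
\end{proof}

Choose $c_0=mA\in J$ with $m\equiv1\pmod q$ and $c_0\leq\inf J+q|A|$. By \eqref{e:visible} and Lemma~\ref{lem:iter}(iii), the space $C_*(\ga^m)/\im\Delta$ is non-zero in some degree $j$. Hence $(\ker\iota_{c_0})_j\neq0$, and Lemma~\ref{lem:iter}(ii) gives
\begin{equation}\label{e:start}
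|j-\rho c_0|\leq B.
\end{equation}
By Claim~\ref{clm:move}, $P_{j+2}(c_0+\eps)\neq0$ for all small $\eps>0$. By Lemma~\ref{lem:depth}, this group maps to zero in $P_{j+2}(c_0+\eps+C)$. By Theorem~\ref{thm:morse}, $P_*$ changes only at critical values. So there is a critical value $c_1\in(c_0,c_0+C]$ with $(\ker\iota_{c_1})_{j+2}\neq0$.

Repeating this step, we find critical values $c_0<c_1<\dots<c_N\leq c_0+NC$, all in $J$, with $(\ker\iota_{c_N})_{j+2N}\neq0$. In particular $H_{j+2N}(c_N)\neq0$. So for some $i$,
\begin{equation}\label{e:end}
|j+2N-\rho_ic_N|\leq B.
\end{equation}
From \eqref{e:start} and \eqref{e:end} we get
\[
|\rho_i-\rho|\,|c_N|\leq2B+2N+|\rho|NC.
\]
The right side does not depend on $\nu$, while $|c_N|\to\infty$ as $\nu\to\infty$. There are finitely many $\rho_i$, so $\rho_i=\rho$ when $\nu$ is large. But then
\[
2N\leq\rho(c_N-c_0)+2B\leq\rho_+NC+2B,
\]
which contradicts \eqref{e:N}. Thus (H) fails in all three cases. \qed

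\subsection{Proof of Theorem~\ref{thm:appl}}
Write $s=\sqrt{2k}$. A closed curve $\ga$ of constant speed $s$ has action $s\operatorname{length}(\ga)+\int_\ga\theta$.

\medskip
\noindent\textbf{Proof of (i).} Near $\Gamma$, let $b$ be a unit vector field that spans $\ker d\theta$. Choose its sign so that $\int_\Gamma\theta\leq0$ when $\Gamma$ is oriented by $b$. On the unit tangent bundle, let $G$ be the geodesic vector field. Parametrized by arc length, the magnetic flow of speed $s$ is generated by $G+s^{-1}\beta R$. Here $\beta=|d\theta|>0$, and $R$ generates the $2\pi$-periodic rotation of the fibres about $b$, in the sense given by the Lorentz force. After a time change we may use $s^{-1}R+G/\beta$ instead.

We average this vector field over the flow of $R$ to finite order, as in \cite{Kr}. Each step uses only the fact that a vector field of average zero is a bracket with $R$. Over a neighbourhood of $\Gamma$ we obtain coordinate changes, smooth in $s$ and equal to the identity at $s=0$, that turn the field into
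\begin{equation}\label{e:nf}
s^{-1}R+Z_s+O(s^4),\qquad [R,Z_s]=0.
\end{equation}
Here $Z_s$ is smooth in $s$, and $Z_0$ is the average of $G/\beta$. In particular, $Z_0$ at a unit vector $v$ projects to $(u/\beta)b$, where $u=g(v,b)$.

Consider the section formed by the unit vectors near $b$ over a small disc transverse to $\Gamma$. On it we use coordinates $(y,w)\in\R^2\times\mathbb C$, where $y=0$ on $\Gamma$ and $w$ is the component of $v$ orthogonal to $b$. The flow of $R$ is $w\mapsto e^{it}w$. By $R$-invariance, the return map of $Z_s$ has the form
\[
(y,w)\mapsto\big(Y_s(y,|w|^2),\ \lambda_s(y,|w|^2)\,w\big),\qquad\lambda_s\neq0,
\]
with return time $\tau_s(y,|w|^2)$. The map $Y_0(y,\mu)=Y(y)$ is the return map of the field lines. Moreover,
\[
\tau_0(0,\mu)=\int_\Gamma\frac{\beta}{u}>\tau_0(0,0)\qquad\text{for small }\mu>0.
\]
So we can fix small numbers $0<\mu_1<\mu_2$ with $\tau_0(0,\mu_1)<\tau_0(0,\mu_2)$.

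In the frame that rotates with $s^{-1}R$, the field \eqref{e:nf} becomes $Z_s+O(s^4)$. Its orbits and return times therefore differ from those of $Z_s$ by $O(s^4)$. Hence the return map of \eqref{e:nf} is
\[
\Phi_s(y,w)=\big(Y_s,\ e^{i\tau_s/s}\lambda_s\,w\big)+O(s^3).
\]

Since $I-dY(0)$ is invertible, the equation $Y_s(y,\mu)=y$ has a smooth solution $y_s(\mu)=O(s)$ for $\mu\in[0,\mu_2]$. Along it, the phase $\tau_s/s+\arg\lambda_s$ varies by more than $2\pi$ on $[\mu_1,\mu_2]$ when $s$ is small. Choose $\mu_*\in[\mu_1,\mu_2]$ at which this phase is $\pi$ modulo $2\pi$, and put
\[
y'=y-y_s(|w|^2),\qquad O=\{|y'|<s^2,\ |w|^2<\mu_*\}.
\]
On the face $|y'|=s^2$ of $\partial O$, the first component of $\mathrm{id}-\Phi_s$ is $(I-dY(0))y'+O(s^3)$. On the face $|w|^2=\mu_*$, its second component is $(1+|\lambda_s|)w+O(s)$. So on $\partial O$ the map $\mathrm{id}-\Phi_s$ is linearly homotopic, without zeros, to $((I-dY(0))y',w)$. The fixed point index of $\Phi_s$ in $O$ is therefore $\pm1$ for every small $s$.

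Each fixed point in $O$ gives a closed orbit of bounded length that stays within $O(s)$ of $\Gamma$ and goes once around it. Such an orbit is prime and freely homotopic to $\Gamma$, and its action tends to $\int_\Gamma\theta$ as $s\to0$. So it satisfies (A) or (B) for small $s$. Either there are infinitely many of these orbits, or one of them is isolated and has non-zero index. In the second case it is visible by Lemma~\ref{lem:index}, and Theorem~\ref{thm:main} applies if $k\in\G$.

\medskip
\noindent\textbf{Proof of (ii).} Here $L=\frac12|v-X|^2-\frac12$, so $c_u(L)\leq\frac12$. Since $|X|=1$ and $\nabla_XX=0$, we have $d\theta(X,\cdot)=0$. So the given closed orbit $\Gamma$ of $X$, traversed at any speed $s$, is a magnetic geodesic. Its action is $(s-1)\operatorname{length}(\Gamma)$, which is negative for $k<c_u(L)$.

Let $\mathsf P_s$ be its linearized Poincar\'e map. In arc length, the linearized equation along $\Gamma$ depends affinely on $1/s$. Hence $\det(I-\mathsf P_s)$ is real-analytic in $s>0$. For $s=1$, the graph of $X$ is an invariant Lagrangian submanifold of the energy level, since the Legendre transform maps it to the zero section. So the eigenvalues of $\mathsf P_1$ are those of the linearized return map of $X$ and their inverses. Thus $\det(I-\mathsf P_1)\neq0$, and $\Gamma$ is non-degenerate for all but countably many $s$. Now apply case (B) of Theorem~\ref{thm:main}.

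\medskip
\noindent\textbf{Proof of (iii).} Passing to a double cover, we may assume that $M$ is orientable. We use the following result \cite{Tai,CMP}, in the form given in \cite[Section~3]{AMP}: on a closed orientable surface, $\Sk$ has a local minimizer of negative action for every $k\in(0,c_u(L))$. If such a minimizer is not isolated, there are infinitely many prime orbits. If it is isolated, it is visible and satisfies (B). So it remains to find such a minimizer when $M$ is non-compact.

We close up each end, keeping the metric on $\{r\leq1\}$. On $\{1\leq r\leq2\}$ we interpolate, with $g_r$ non-decreasing, to the metric of a large round sphere with a polar cap of angular radius $\pi/4$ removed. We then continue with this sphere, and extend $\theta$ by zero. Call the resulting closed surface $\widehat M$. In the added region, $r$ is convex along geodesics until they reach the equator.

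Let $0<k<c_u(L)$. The map $\pi_1$ of \eqref{e:pi} moves a contractible loop of negative action, together with its null-homotopy, into $M_0\cup\{r\leq1\}$. So $k$ is subcritical on $\widehat M$, and there is a local minimizer $\ga$ of negative action on $\widehat M$. It must meet the support of $\theta$.

Suppose that $\ga$ leaves $M_0$. Then at some time $r>0$ and $\dot r>0$. By convexity, $\ga$ goes on to cross an equator transversally. It then contains an arc of a great circle that is longer than half of that circle and lies in the region where $\theta=0$. This arc has interior conjugate points, which contradicts local minimality. Hence $\ga$ lies in $M_0$, and it is a local minimizer on $M$. \qed

\appendix
\section{The proof of Lemma~\ref{lem:index}}\label{app}

The statement is local. After pulling $g$ and $\theta$ back to the normal bundle of $\ga=(x,T)$, we may assume that $\ga$ is embedded. Since $\ga$ is prime, $C_*(\ga;\Q)$ is, up to a shift, the tensor product of $H_*(\T;\Q)$ with the critical group of the function $h$ in \eqref{e:split}. The Euler characteristic of the latter group is the local degree of $\nabla h$ \cite[Chapter~II]{Ch}. So it suffices to show that this degree equals the fixed point index up to sign. We may assume that $e:=\dim E^0>0$.

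Let $(\xi,a)\in E^0$. If $\xi=f\dot x$, then the linearized energy equation gives $\dot f=a/T$. So $a=0$ and $f$ is constant, and then $\xi=0$ because $E^0$ is transverse to the critical circle. Thus a non-zero element of $E^0$ has a non-zero normal component. Since $\ga$ is embedded, there is then a $1$-form $\vartheta$ with $\int_0^1d\vartheta(\xi,\dot x)\,dt\neq0$. We can therefore choose $1$-forms $\vartheta_1,\dots,\vartheta_e$ for which these functionals form a basis of the dual of $E^0$.

For small $\lambda\in\R^e$, replace $\theta$ by $\theta+\sum_i\lambda_i\vartheta_i$. Let $h_\lambda$ be the Lyapunov--Schmidt reduction of the action to $E^0$, and let $\Phi_\lambda$ be the Poincar\'e map. The pairs consisting of a parameter $\lambda$ and a closed orbit near $\ga$ are described by either of the equations
\[
\nabla h_\lambda(v)=0\qquad\text{and}\qquad z-\Phi_\lambda(z)=0.
\]
By the choice of the $\vartheta_i$, the first map is a submersion in $(v,\lambda)$, with kernel of dimension $e$. The differential of the second map has an isomorphic kernel, since both kernels describe the closed solutions of the linearized equation with parameter, modulo time shifts. So the second map is a submersion as well.

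The two zero sets are thus $e$-dimensional manifolds, and they are homeomorphic by a map that preserves $\lambda$. For each equation, the local degree at $\lambda=0$ is, up to sign, the intersection number of its zero set with $\{\lambda=0\}$. This number is the local degree of the projection of the zero set to $\R^e$. Hence the two degrees agree up to sign. \qed

\end{document}
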